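\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{fpsinger}{$\Fp$-Singer Conjecture}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\Int}{int}
\newcommand{\gs}{\sigma}
\newcommand{\gG}{\Gamma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}

\title{Mod $p$ homology growth far from the middle dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime. In every sufficiently large dimension $n$ we construct a closed aspherical manifold whose mod $p$ homology grows linearly in all finite covers, in every degree between $n/p+2$ and $n-n/p-2$. Its fundamental group embeds in a right-angled Artin group. For such groups we show that linear growth in all covers is impossible below degree $n/p$ and above degree $n-n/p$, so the range is optimal up to two degrees at each end. In particular, in all large dimensions there are closed aspherical manifolds with mod $p$ homology growth, for a suitable $p$, in every degree from $3$ to $n-3$.
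\end{abstract}
\maketitle

In which degrees can the homology of a closed aspherical manifold grow linearly in finite covers? For a finite connected complex $X$ and a field $F$ we measure the growth by
\[
	b_k^{(2)}(X;F):=\inf_{X'\to X}\frac{b_k(X';F)}{\deg(X'\to X)},
\]
where $X'$ runs over the connected finite covers. If this number is positive, then the Betti numbers grow linearly along every chain of covers. We will work with fundamental groups that embed in right-angled Artin groups (RAAGs). For these the infimum is an integer \cite{aos2}, and it is the limit along any chain that is cofinal among all finite covers \cite[Corollary A.1]{chen}.

Over the rationals, Singer's conjecture predicts growth only in the middle dimension. Avramidi, Okun and Schreve \cite{aos} examined the following analogue.
\begin{fpsinger}
If $M^n$ is a closed aspherical manifold with residually finite fundamental group, then $b^{(2)}_k(M;\Fp)=0$ for $k\neq n/2$.
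\end{fpsinger}
They disproved it for every odd $p$. In \cite{aos2} they produced $7$-manifolds with growth in degrees $3$ and $4$, and products of these have growth in degrees as low as $3n/7$. On the positive side, Choi \cite{choi} recently proved the conjecture for $p=2$, and with it the rational Singer conjecture, for groups that virtually embed in RAAGs. Chen \cite{chen} proved it at all primes for hyperbolic manifolds with virtually RFRS fundamental group.

This leaves the problem of finding the correct statement at odd primes. We solve it for Choi's class of groups, in large dimensions and up to two degrees. Our main result is a construction.

\begin{theorem}\label{main}
For every odd prime $p$ there is a number $n_0(p)$ with the following property. For each $n\geq n_0(p)$ there is a closed aspherical $n$-manifold $M$, whose fundamental group embeds in a RAAG, such that
\[
	b_k^{(2)}(M;\Fp)\geq 1\qquad\text{for all $k$ with}\qquad \min(k,n-k)\geq \frac{n-3}{p}+2 .
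\]
Moreover, $n_0(p)=p^{o(1)}$ as $p\to\infty$.
\end{theorem}

The slope $1/p$ cannot be improved, as we show by extending Choi's argument to odd primes.

\begin{theorem}\label{vanishing}
Let $p$ be an odd prime and $M$ a closed aspherical $n$-manifold whose fundamental group virtually embeds in a RAAG. Then
\[
	b_k^{(2)}(M;\Fp)=0\qquad\text{for all $k$ with}\qquad \min(k,n-k)<\frac np .
\]
\end{theorem}

Thus concentration in the middle dimension is the case $p=2$ of concentration in the interval $[n/p,\,n-n/p]$. Choosing $p$ between $n$ and $2n$ in Theorem \ref{main} shows that almost none of the Singer conjecture survives at all primes simultaneously.

\begin{corollary}\label{alldegrees}
For every sufficiently large $n$ there are a prime $p$ and a closed aspherical $n$-manifold $M$ with residually finite fundamental group such that every finite cover $M'\to M$ satisfies
\[
	b_k(M';\Fp)\geq\deg(M'\to M)\qquad\text{for all }3\leq k\leq n-3 .
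\]
\end{corollary}

By Choi's theorem and L\"uck approximation \cite{luck}, the rational Betti numbers of these manifolds grow sublinearly outside the middle dimension. The universal coefficient theorem then turns mod $p$ homology into torsion.

\begin{corollary}
Let $M$ be as in Corollary \ref{alldegrees}, and let $\gG_i$ be any chain of finite index normal subgroups of $\gG=\pi_1M$ with trivial intersection. For $3\le k\le n-3$ and $k\neq n/2$,
\[
	\liminf_i\frac{\log|H_{k-1}(\gG_i;\Z)_{tors}|+\log|H_{k}(\gG_i;\Z)_{tors}|}{[\gG:\gG_i]}\geq\log p .
\]
\end{corollary}

The proof of Theorem \ref{main} has four steps. As in \cite{aos}, we look for a group with homology growth in degree $n-k$ that is the fundamental group of a compact aspherical $n$-manifold with boundary. Choi's theorem suggests that its cohomological dimension over $\F_2$ should be at most $n/2$. Products of the groups of Bestvina--Mess \cite{bm} and Dranishnikov \cite{dr}, which are built from Moore spaces, only bring the ratio of the two dimensions down to $2/3$, and this is not enough when $k$ is small.

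First, we iterate the composition of simplicial complexes to get a complex $K$ all of whose links have only $p$-torsion cohomology in a long range of high degrees. This complex is far from flag, so it is not the nerve of a right-angled group. Second, we show that every finite complex, flag or not, is the nerve of a virtually special hyperbolic group. This uses the simplices of finite groups of Januszkiewicz and \'Swi\k{a}tkowski \cite{js} and Wise's malnormal special quotient theorem.

Third, we thicken the classifying space of this group to a manifold in codimension $k$. Here we are in general far outside the range where the van Kampen obstruction used in \cite{ados,aos} is complete. Instead we desuspend the boundary of a high-dimensional thickening, and use a self-map to show that all the obstructions vanish. Fourth, we close the manifold up by reflections, choosing the mirrors so that the homology has dual cycles and therefore survives.

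The two theorems leave at most two degrees undecided at each end, and Theorem \ref{main} says nothing in small dimensions. The most interesting remaining case seems to be the following.
\begin{question}
Is there a closed aspherical manifold of dimension at least five, with fundamental group embedding in a RAAG, for which $b_2^{(2)}(M;\Fp)\neq0$ for some $p$?
\end{question}

\section{Complexes whose homology depends on the characteristic}

Throughout, $p$ is an odd prime and simplicial complexes contain the empty simplex. For a set $J$ of vertices of a finite complex $K$, let $K_J$ be the full subcomplex on $J$. Put
\[
	\lambda(K;F):=\max\{i\mid \bar H_{i-1}(K_J;F)\neq0\text{ for some }J\}.
\]
This is the Leray number of $K$. It is additive under joins. It does not increase on passing to full subcomplexes or, by the Mayer--Vietoris sequence, to links.

We start from a Moore space with few vertices. Its size matters only for the estimate on $n_0(p)$. Reducing the number of vertices by a coloring is an idea of Newman \cite{newman}.

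\begin{lemma}\label{moore}
There is a $2$-dimensional simplicial complex $Y$ with $m=O(\sqrt{\log p})$ vertices whose only nonzero reduced integral homology group is $H_1(Y)=\Z/p$.
\end{lemma}
\begin{proof}
Let $1\epsilon_1\dots\epsilon_s$ be the binary expansion of $p$. Take a path with vertices $0,\dots,s$ and attach two loops $x_i,y_i$ at the vertex $i$. Attach $2$-cells along loops of bounded length representing
\[
	x_0-y_0,\qquad x_s,\qquad y_i-y_{i-1},\qquad x_i-2x_{i-1}-\epsilon_iy_i\qquad(1\leq i\leq s).
\]
The result has the required homology, and it has a triangulation $Y_0$ with $O(s)$ vertices of uniformly bounded degree. By \cite{ml}, the vertices of $Y_0$ can be properly colored with $O(\sqrt s)$ colors so that distinct edges receive distinct pairs of colors. Identifying vertices of the same color identifies no edges or triangles. Let $Y$ be obtained from this quotient by coning off the image of a spanning tree of $Y_0$. Collapsing the cone gives $Y_0$ with the tree collapsed, so $Y\simeq Y_0$.
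\end{proof}

Number the vertices of $Y$ from $1$ to $m$. For a complex $L$, the \emph{composition} $Y[L]$ has as vertex set the union of $m$ disjoint copies of the vertex set of $L$. A set $S_1\sqcup\dots\sqcup S_m$ is a simplex if and only if $\{i\mid S_i\notin L\}$ is a simplex of $Y$. Formula \eqref{ayz} below is due to Ayzenberg \cite{ay}.

\begin{lemma}\label{composition}
We have $\lambda(Y[L];\Fp)\geq m\,\lambda(L;\Fp)$. For every prime $\ell\neq p$,
\[
	\lambda(Y[L];\F_\ell)\leq (m-1)\lambda(L;\F_\ell)+3 .
\]
\end{lemma}
\begin{proof}
Let $J=J_1\sqcup\dots\sqcup J_m$ and $I=\{i\mid J_i\neq\emptyset\}$. We claim that over any field
\begin{equation}\label{ayz}
	\bar H_{*-1}(Y[L]_J)\cong\bar H_{*-1}(Y_I)\otimes\bigotimes_{i\in I}\bar H_{*-1}(L_{J_i}).
\end{equation}
Write $C$ for augmented chains, graded by the number of vertices, and $\Delta_i$ for the simplex on $J_i$. Then
\[
	C(Y[L]_J)=\sum_{\gs\in Y_I}\ \bigotimes_{i\in\gs}C(\Delta_i)\otimes\bigotimes_{i\in I-\gs}C(L_{J_i}).
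\]
Since $C(\Delta_i)$ is acyclic, the pair $(C(\Delta_i),C(L_{J_i}))$ is the direct sum of $\bar H_{*-1}(L_{J_i})\otimes(C(pt),C(\emptyset))$ and pairs of the form $(A,A)$ and $(A,0)$ with $A$ contractible. The latter contribute contractible summands, and \eqref{ayz} follows.

For the first inequality, take all $J_i$ equal to a set realizing $\lambda(L;\Fp)$. For the second, $Y$ is $\F_\ell$-acyclic, so \eqref{ayz} vanishes unless $|I|\leq m-1$.
\end{proof}

Set $n_0(p):=m^{3m}$. Then $\log n_0(p)=O(\sqrt{\log p}\,\log\log p)$, so $n_0(p)=p^{o(1)}$.

\begin{proposition}\label{complex}
Let $n\geq n_0(p)$ and $n/2\leq d\leq n$. There is a finite complex $K$ with $\bar H_{d-1}(K;\Fp)\neq0$ such that, for every $\gs\in K$, the group $\bar H^{i-1}(\Lk\gs;\Z)$ is zero for $i>d$ and is a finite $p$-group for $i\geq n/2$.
\end{proposition}
\begin{proof}
Let $L_0=S^0$ and $L_{t+1}=Y[L_t]$. By Lemma \ref{composition}, $\lambda(L_t;\Fp)\geq m^t$ and $\lambda(L_t;\F_\ell)+3\leq4(m-1)^t$ for $\ell\neq p$. For $t=3m$ the second bound is at most $4e^{-3}n_0(p)<n_0(p)/5$. So the join of $\lceil n/n_0(p)\rceil$ copies of $L_{3m}$ satisfies
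\[
	\lambda(\,\cdot\,;\Fp)\geq d\qquad\text{and}\qquad\lambda(\,\cdot\,;\F_\ell)<n/2\quad\text{for all }\ell\neq p.
\]
Let $K$ be a complex with the fewest vertices that satisfies these conditions. Its proper full subcomplexes and its vertex links inherit the second condition, so they have $\lambda(\,\cdot\,;\Fp)<d$. Hence $\bar H_{i-1}(K;\Fp)\neq0$ for some $i\geq d$. The exact sequence
\[
	\bar H_{i-1}(K-v;\Fp)\to\bar H_{i-1}(K;\Fp)\to\bar H_{i-2}(\Lk v;\Fp)
\]
shows that this happens only for $i=d$. Thus $\lambda(K;\Fp)=d$. The statement about links follows, since $\bar H^{i-1}(\Lk\gs;\Z)\otimes\F_\ell$ embeds in $\bar H^{i-1}(\Lk\gs;\F_\ell)$ for every prime $\ell$.
\end{proof}

\section{Special groups with a prescribed nerve}

A simplicial complex is \emph{$6$-large} if it is flag and every cycle of length $4$ or $5$ has a diagonal. It is \emph{systolic} if it is connected and simply connected and the links of all its nonempty simplices are $6$-large. We need two known results.

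\begin{theorem}[{\cite[1.4, 4.1 and 7.7]{js}}]\label{systolic}
A finite-dimensional systolic complex is $6$-large and contractible. If $v$ and $x$ are vertices at distance $a\geq1$, then the neighbors of $v$ at distance $a-1$ from $x$ span a simplex.
\end{theorem}

\begin{theorem}[\cite{wise,agm}, with \cite{osin}]\label{msqt}
Let $G$ be hyperbolic and virtually compact special, and let $P_1,\dots,P_s$ be an almost malnormal family of quasiconvex subgroups. There are finite index subgroups $P_i'\leq P_i$ such that, for all finite index normal subgroups $N_i\vartriangleleft P_i$ contained in $P_i'$, the quotient $G/\langle\!\langle N_1,\dots,N_s\rangle\!\rangle$ is hyperbolic and virtually compact special.
\end{theorem}

Let $K$ be a finite complex with vertex set $V$, and fix $q\geq2$. A \emph{system} over $K$ consists of finite groups $G_\gs$ for $\gs\in K$, where $G_\gs$ is generated by elements $g_v$, $v\in\gs$, of order $q$. For $\tau\subset\gs$ we require that $g_v\mapsto g_v$ defines a homomorphism $G_\tau\to G_\gs$, and that killing the generators outside $\tau$ defines a retraction $G_\gs\to G_\tau$. Such retractions also appear in \cite{abjlms}.

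For any $J\subset V$, let $G_J$ be the colimit of the $G_\gs$ over $\gs\in K_J$. The retractions extend to these groups. So all $G_J$ embed in $G_V$, and $G_I\cap G_J=G_{I\cap J}$. The group $G_J$ acts on two complexes.
\begin{itemize}
\item $C_J$ has a simplex of dimension $|J-I|-1$ for each coset $gG_I\subset G_J$ with $I\subsetneq J$. The vertices of this simplex are the cosets $gG_{J-v}$ with $v\in J-I$, and its link is $C_I$. The stabilizer of a simplex fixes it pointwise.
\item $U_J$ is the realization of the poset of cosets $gG_\gs\subset G_J$ with $\gs\in K_J$. The action on $U_J$ is proper and cocompact. This is the analogue of the Davis complex.
\end{itemize}
Call the system \emph{large} if $C_\gs$ is $6$-large for every $\gs\in K$.

\begin{lemma}\label{large}
In a large system the following hold.
\begin{enumerate}
\item If $J\notin K$, then $C_J$ is systolic.
\item Every $U_J$ is contractible.
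\item Suppose that $J\notin K$ and that $H\leq G_J$ fixes a vertex of $C_V$ outside the simplex $G_J$ (which is empty if $J=V$). Then $H$ is conjugate into $G_{J-u}$ for some $u\in J$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $J\notin K$, then $G_J$ is the colimit of the $G_I$ with $I\subsetneq J$. So $C_J$ is connected and simply connected \cite[II.12.20]{bh}. Its links $C_I$ are $6$-large, by assumption if $I\in K$ and by induction and Theorem \ref{systolic} otherwise.

(2) If $J\in K$, then $U_J$ is a cone. Otherwise it is covered by the translates of the subcomplexes $U_{J-v}$. The nonempty intersections are translates of the $U_I$ with $I\subsetneq J$, which are contractible by induction. The nerve is $C_J$, which is contractible by (1).

(3) We induct on $|V-J|$. The case $V=J$ is clear. Otherwise let $x$ be the fixed vertex, and let $G_{V-w}$ be a vertex of the simplex $G_J$ nearest to $x$. By (1) and Theorem \ref{systolic}, the neighbors of $G_{V-w}$ that are nearer to $x$ span a nonempty simplex. It is disjoint from $G_J$, and $H$ preserves it and so fixes it pointwise. Thus $H$ fixes a vertex of the link $C_{V-w}$ outside the simplex $G_J$, and the induction hypothesis applies.
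\end{proof}

\begin{proposition}\label{nerve}
For every finite complex $K$ and every $q\geq2$ there is a large system over $K$ such that $G_V$ is hyperbolic and virtually compact special.
\end{proposition}
\begin{proof}
We build the system one skeleton at a time. Over the $0$-skeleton, $G_V$ is a free product of finite groups. Suppose it has been built over the subcomplex $K'$ of simplices with fewer than $j$ vertices. Let $\mathcal S$ be the set of simplices of $K$ with exactly $j$ vertices. For $J\in\mathcal S$, the symbols $G_J$ and $C_J$ refer to the system over $K'$.

The subgroups $G_J$, $J\in\mathcal S$, are retracts of the hyperbolic group $G_V$, so they are quasiconvex. They form an almost malnormal family. Indeed, distinct cosets $G_J$ and $gG_{J'}$ with $J,J'\in\mathcal S$ are distinct simplices of $C_V$ of the same dimension. By Lemma \ref{large}(3), $G_J\cap gG_{J'}g^{-1}$ is conjugate into some $G_{J-u}$, which is finite.

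For each $J\in\mathcal S$ choose a finite index normal subgroup $N_J\vartriangleleft G_J$ which
\begin{itemize}
\item lies in the subgroup given by Theorem \ref{msqt},
\item lies in the kernels of the retractions onto the finite groups $G_{J-u}$, and
\item has no nontrivial element moving a vertex of $C_J$ by a distance less than $6$.
\end{itemize}
The last condition can be met because $G_J$ is residually finite and acts properly and cocompactly on $C_J$. Assign the group $G_J/N_J$ to the simplex $J$. By the second condition this gives a system over $K'\cup\mathcal S$. By the third, cycles of length less than $6$ in $C_J/N_J$ lift to the systolic complex $C_J$, so the new system is large. Its colimit is $G_V/\langle\!\langle N_J\mid J\in\mathcal S\rangle\!\rangle$, which is hyperbolic and virtually compact special by the first condition.
\end{proof}

The homology of these groups can be estimated just as for Coxeter groups \cite{davis} and for graph products of large finite groups \cite{aos2}.

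\begin{proposition}\label{group}
Let $n\geq n_0(p)$ and $n/2\leq d\leq n$. There is a hyperbolic group $G$, the fundamental group of a compact special cube complex, such that
\begin{enumerate}
\item $H^i(G;\Z G)$ is zero for $i>d$ and is $p$-primary torsion for $i\geq n/2$,
\item $b_d^{(2)}(BG;\Fp)>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $K$ from Proposition \ref{complex}. Apply Proposition \ref{nerve} with $q$ equal to twice the number of simplices in the barycentric subdivision of $K$. Let $G\leq G_V$ be a compact special subgroup of finite index. It acts freely and cocompactly on the contractible complex $U=U_V$.

Let $U^j\subset U$ be spanned by the cosets $gG_\gs$ with $|\gs|\geq j$. Then $U^j-U^{j+1}$ is a disjoint union of open cones on the complexes $\Lk\gs$ with $|\gs|=j$, one for each coset $gG_\gs$. Hence $H^i_c(U^j,U^{j+1})$ is a direct sum of groups $\bar H^{i-1}(\Lk\gs;\Z)$. Since $H^i(G;\Z G)=H^i_c(U)$, this proves (1).

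Let $H\leq G$ have finite index, and put $N=[G_V:H]$. The group $H_d(U/H,U^1/H;\Fp)$ is a sum of $N$ copies of $\bar H_{d-1}(K;\Fp)\neq0$. Every simplex of $U^1$ has a stabilizer of order at least $q$ in $G_V$, so $U^1/H$ has at most $N/2$ simplices. Therefore $b_d(U/H;\Fp)\geq N/2$, which proves (2).
\end{proof}

\section{Thickenings of small codimension}

The next result is an integral counterpart of Avramidi's theorem \cite{av} that duality groups have rational manifold models in codimension three. Lowering the dimension of a Poincar\'e thickening by fiberwise desuspension is a method developed by Klein \cite{klein}.

\begin{theorem}\label{thickening}
Let $3\leq k\leq n/2$ and $n\leq p(k-2)+3$. Let $G$ be a group with a finite classifying space such that $H^i(G;\Z G)$ is zero for $i>n-k$ and is $p$-primary torsion for $i\geq n/2$. Then $G$ is the fundamental group of a compact smooth orientable aspherical $n$-manifold $W$ for which the pair $(W,\partial W)$ is $(k-1)$-connected.
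\end{theorem}

Keep these assumptions for the rest of the section. Fix a positive integer $r$ that is a primitive root modulo $p$, and write $QZ=\Omega^\infty\Sigma^\infty Z$.

\begin{lemma}\label{weights}
Let $Z$ be a $(k-2)$-connected based CW complex with $\bar H_j(Z;\Z[1/p])=0$ for $j<a$, and put $b=\min(n-2,2a-1)$. Let $\phi$ be a based self-map of $Z$ such that the stable self-map $\Sigma^\infty\phi-r$ is nilpotent.
\begin{enumerate}
\item For $i\leq b$, the map $\pi_i(Z)\to\pi_i^s(Z)$ is onto.
\item If $\Sigma^\infty\phi\simeq r$ and $i<b$, then every element of $\pi^s_i(Z)$ has a lift $\alpha\in\pi_i(Z)$ with $\phi_*\alpha=r\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that $\phi_*-r$ is bijective on $\pi_i(QZ,Z)$ for $i\leq b$. By the Freudenthal theorem applied to $Z[1/p]$, this group is $p$-primary torsion, so we may localize it at $p$.

We use the Goodwillie tower $P_jZ$ of the identity functor \cite{goodwillie,am}. It has $P_1Z=QZ$, and the map $Z\to P_jZ$ is $((j+1)(k-2)+1)$-connected. The fiber of $P_jZ\to P_{j-1}Z$ is naturally $\Omega^\infty(\partial_j\wedge Z^{\wedge j})_{h\Sigma_j}$, for a spectrum $\partial_j$ independent of $Z$. Since $i\leq n-2\leq p(k-2)+1$, we have
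\[
	\pi_i(QZ,Z)\cong\pi_i(P_1Z,P_{p-1}Z).
\]
For $2\leq j\leq p-1$, the order of $\Sigma_j$ is prime to $p$. So the $p$-local homotopy groups of the $j$-th fiber are the coinvariants of those of $\partial_j\wedge Z^{\wedge j}$, and $\phi_*-r^j$ is nilpotent on them. As $r^j-r$ is prime to $p$, the operator $\phi_*-r$ is bijective on them. The claim now follows from the five lemma.

Consider the exact sequence
\[
	\pi_{i+1}(QZ,Z)\xrightarrow{\ \partial\ }\pi_i(Z)\to\pi_i^s(Z)\to\pi_i(QZ,Z).
\]
The operator $\phi_*-r$ is nilpotent on the third term and injective on the fourth. So the last map is zero, which gives (1). For (2), take any lift $\alpha'$. Then $(\phi_*-r)\alpha'$ is stably trivial, so it equals $\partial(\phi_*-r)\gamma$ for some $\gamma$. Put $\alpha=\alpha'-\partial\gamma$.
\end{proof}

By a \emph{finite $G$-complex} we mean a based $G$-CW complex obtained from the base point by attaching finitely many free orbits of cells. A \emph{finite $G$-spectrum} is a formal desuspension of one. Stable $G$-maps are classes of based $G$-maps between high suspensions. In particular, stable $G$-maps from $G_+\wedge S^j$ to $Z$ correspond to elements of $\pi_j^s(Z)$.

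\begin{lemma}\label{desuspend}
Let $E$ be a finite $G$-spectrum with cells in dimensions $k-1,\dots,n-1$, and suppose that $H_j(E;\Z[1/p])=0$ for $j<\lfloor n/2\rfloor$. Then $E\simeq\Sigma^\infty Z$ for a finite $G$-complex $Z$ with cells in the same dimensions.
\end{lemma}
\begin{proof}
We construct finite $G$-complexes $Z_j$ desuspending the skeleta $E_j$. For $j\leq n-2$ we also construct $G$-maps $\phi_j\colon Z_j\to Z_j$ that are stably $G$-homotopic to multiplication by $r$. We start with a wedge $Z_{k-1}$ of copies of $G_+\wedge S^{k-1}$ and the degree $r$ map on each sphere.

Once $Z_j$ is constructed, Lemma \ref{weights} applies to it with $a=\min(j,\lfloor n/2\rfloor)$. Since $j\geq2$, the corresponding $b$ is at least $\min(j+1,n-2)$. So for $j\leq n-2$ the attaching maps of the $(j+1)$-cells of $E$ lift to elements $\alpha_t\in\pi_j(Z_j)$, one for each orbit. Attaching free orbits of cells along them gives $Z_{j+1}$. If $j=n-2$, we are done.

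If $j<n-2$, choose the lifts with $(\phi_j)_*\alpha_t=r\alpha_t$. Then $\phi_j$ extends to a $G$-map $\phi'$ of $Z_{j+1}$ that induces the degree $r$ map on each sphere of $Z_{j+1}/Z_j$. Let $c\colon Z_{j+1}\to Z_{j+1}/Z_j$ be the quotient map, and put $\nu=\Sigma^\infty\phi'-r$. The restriction of $\nu$ to $Z_j$ is zero, so $\nu=\beta c$ for a stable $G$-map $\beta$. Also $c\nu=0$. Hence $\nu^2=0$.

By Lemma \ref{weights}(1), applied to $\phi'$, the components $\beta_t\in\pi^s_{j+1}(Z_{j+1})$ of $\beta$ lift to $\pi_{j+1}(Z_{j+1})$. Subtracting these lifts from $\phi'$ on the new cells gives the required map $\phi_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thickening}]
The group $G$ has cohomological dimension at most $n-k$, and $n-k\geq3$. So it has a finite classifying space $X$ of dimension at most $n-k$ \cite[VIII.6.7 and VIII.7.1]{brown}. For large $e$, thicken $X$ to a codimension zero submanifold $N\subset\R^e$ with handles of index at most $n-k$. The dual handles give $Z'=\widetilde N/\partial\widetilde N$ the homotopy type of a finite $G$-complex with cells in dimensions $e-n+k,\dots,e$. Put $E=\Sigma^{n-1-e}\Sigma^\infty Z'$. By Poincar\'e duality,
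\[
	H_j(E)\cong H^{n-1-j}(G;\Z G),
\]
so Lemma \ref{desuspend} applies. It gives a $(k-2)$-connected finite $G$-complex $Z$ and, for large $t$, a $G$-homotopy equivalence $\Sigma^sZ\simeq\Sigma^tZ'$ with $s=t+e-n+1$.

Let $X_0=\widetilde X\times_GZ$, and regard the projection $X_0\to X$ as a pair $(X,X_0)$. This pair is homotopy finite and $(k-1)$-connected. In particular $\pi_1X_0=G$.

The boundary of $N\times D^1$ is the double of $N$. Collapsing one half of its $G$-cover identifies it, as a space over $X$, with $\widetilde X\times_GZ'$. Each further product with an interval suspends the fiber. Therefore
\begin{equation}\label{stable}
	(X,X_0)\times(D^s,S^{s-1})\simeq\bigl(N\times D^{t+1},\partial(N\times D^{t+1})\bigr).
\end{equation}
By the suspension isomorphism, $(X,X_0)$ inherits both Poincar\'e--Lefschetz duality isomorphisms over $\Z G$, in dimension $n$. The five lemma gives duality for $X_0$. So $(X,X_0)$ is a finite oriented Poincar\'e pair.

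Make the equivalence \eqref{stable}, read from right to left, transverse to $X\times0$. This produces a degree one normal map from a framed $n$-manifold with boundary to $(X,X_0)$. We have $n\geq6$ and $\pi_1X_0=\pi_1X$. By Wall's $\pi$-$\pi$ theorem, in its version for homotopy equivalences that need not be simple \cite[Theorem 3.3 and \S17D]{wall}, the normal map is bordant to a homotopy equivalence $(W,\partial W)\to(X,X_0)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We will compute homology growth with skew field coefficients. If $\gG$ is a subgroup of a RAAG, then $\Fp\gG$ has a Hughes-free division ring of fractions $\D_\gG$. For $H\leq\gG$, the division closure of $\Fp H$ in $\D_\gG$ is $\D_H$. For a finite complex $X$ with fundamental group $\gG$,
\begin{equation}\label{skew}
	b_k^{(2)}(X;\Fp)=\dim H_k(X;\D_\gG)=\dim H^k(X;\D_\gG);
\end{equation}
see \cite[Theorem 2.5 and Corollary 4.1]{aos2} and \cite[Lemma 4.2]{choi}.

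We also recall Davis's reflection trick \cite[\S11.1]{davis}. Let $W$ be a compact aspherical manifold with fundamental group $G$, and let $T$ be a flag PL triangulation of $\partial W$ with vertex set $V$. Reflecting in the cells dual to the vertices gives a closed aspherical manifold
\[
	M(W,T)=\bigl((\Z/2)^V\times W\bigr)/\!\sim,
\]
which is orientable if $W$ is. Let $C$ be the right-angled Coxeter group of the lifted triangulation $\widetilde T$ of $\partial\widetilde W$. Then $\pi_1M(W,T)$ is the kernel of the natural map $C\rtimes G\to(\Z/2)^V$.

\begin{lemma}\label{embed}
Suppose that $G$ is the fundamental group of a compact special cube complex. Then there is a finite cover $(W',T')$ of $(W,T)$ such that $\pi_1M(W',T')$ embeds in a RAAG.
\end{lemma}
\begin{proof}
Let $\mathcal X$ be the universal cover of the cube complex. Assign equivariantly to each vertex $x$ of $\widetilde T$ a nonempty finite convex subcomplex $B_x\subset\mathcal X$, so that $B_x$ meets $B_y$ whenever $x$ and $y$ are adjacent. The group $G$ is residually finite and its hyperplane subgroups are separable \cite{hw}. So there is a finite index subgroup $G'$ such that, for every $x$,
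\begin{enumerate}
\item distinct hyperplanes dual to edges that meet $B_x$ lie in distinct $G'$-orbits, and
\item distinct vertices $y$ with $B_y\cap B_x\neq\emptyset$ lie in distinct $G'$-orbits.
\end{enumerate}
Let $(W',T')$ be the corresponding cover, with vertex set $V'$.

Let $A$ be the RAAG on the crossing graph of the hyperplanes of $\mathcal X/G'$. By \cite{hw}, $G'$ embeds in $A$, and $\mathcal X$ embeds equivariantly as a convex subcomplex of the universal cover of the Salvetti complex. For $v\in V'$ with lift $x$, let $A_v\leq A$ be generated by the hyperplanes crossing $B_x$. Define
\[
	P=\bigl\langle A,\ s_v\ (v\in V')\bigm| s_v^2=1,\ [s_v,A_v]=1,\ [s_v,s_w]=1\text{ for }vw\in T'\bigr\rangle .
\]
Then $P=C'\rtimes A$, where $C'$ is the right-angled Coxeter group with a generator for each pair $(v,aA_v)$. Two distinct generators commute exactly when their vertices are adjacent and their cosets meet.

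Let $x$ be a vertex of $\widetilde T$ over $v$. The vertices of $B_x$ lie in one coset of $A_v$, which spans a convex subcomplex $Y_x$. By (1), no edge of $\mathcal X$ leaving $B_x$ lies in $Y_x$. Since $Y_x\cap\mathcal X$ is connected, it equals $B_x$. By the Helly property, $Y_x$ meets $Y_y$ if and only if $B_x$ meets $B_y$. Now (2) shows that $x\mapsto(v,Y_x)$ embeds the $1$-skeleton of $\widetilde T$ as a full subgraph of the defining graph of $C'$.

It follows that $C\rtimes G'$ embeds in $P$, and $\pi_1M(W',T')$ embeds in the kernel of $P\to(\Z/2)^{V'}$. The group $P$ is a graph product of copies of $\Z$ and $\Z/2$ over a finite graph, and this kernel is the fundamental group of the corresponding polyhedral product of circles and intervals. Wrapping each interval around a circle gives a local isometry to the Salvetti complex of the same graph.
\end{proof}

Now let $n\geq n_0(p)$. By Poincar\'e duality it is enough to treat the integers $k$ with
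\[
	(n-3)/p+2\leq k\leq n/2 .
\]
These satisfy $k\geq3$ and $n\leq p(k-2)+3$. For each of them, Proposition \ref{group} with $d=n-k$ and Theorem \ref{thickening} give an aspherical $n$-manifold $W_k$ such that $(W_k,\partial W_k)$ is $(k-1)$-connected and $b_{n-k}^{(2)}(W_k;\Fp)>0$. Let $W$ be the boundary connected sum of the $W_k$. Its fundamental group is a free product of compact special groups, so it is compact special.

Next we choose the triangulation. Let $O_k$ be the join of $k$ three-point sets. Let $S_k\subset O_k$ be the $(k-1)$-sphere obtained by choosing two points from each set. It is a retract of $O_k$. The group $\pi_{k-1}(\partial W_k)=H_k(\widetilde W_k,\partial\widetilde W_k)$ is a finitely generated $\Z[\pi_1W_k]$-module, since the lower relative homology vanishes. For each of finitely many generators, choose a map $O_k\to\partial W_k$ whose restriction to $S_k$ represents it.

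Since $2(k-1)<n-1$, we can take all these maps, for all $k$, to be disjoint PL embeddings that miss the discs used for the connected sum. Their images have codimension at least three, so the given triangulations of the $O_k$ extend to $\partial W$; see \cite{akin} and \cite[Proposition 2.2]{ados}. Subdivide barycentrically all simplices that do not lie in a copy of some $O_k$. This gives a flag triangulation $T$ of $\partial W$ in which these copies are full subcomplexes.

Let $(W',T')$ be as in Lemma \ref{embed}. Put $M=M(W',T')$, $\gG=\pi_1M$ and $\D=\D_\gG$. Fix $k$, and let $W_k'\subset W'\subset M$ be a component of the preimage of $W_k$. Its fundamental group injects into $\gG$.

\begin{proposition}\label{dual}
The map $H_k(M;\D)\to H_k(M,M-\Int W'_k;\D)=H_k(W_k',\partial W_k';\D)$ is onto.
\end{proposition}
\begin{proof}
Since the pair $(W_k',\partial W_k')$ is $(k-1)$-connected, the target is spanned by discs bounding the lifts of our spheres $S_k$. The complex $O_k$ is simply connected, so each such lift $S$ lies in a lift $O\subset T'$ of $O_k$. We must show that $S$ is trivial in $H_{k-1}(M-\Int W_k';\D)$.

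Since $W'$ is aspherical, the inclusion of $O$ extends to a map from the cone on $O$ into $W'$. Reflect this cone in the mirrors indexed by the $3k$ vertices of $O$. We obtain a map
\[
	f\colon\Theta^k\to M,
\]
where $\Theta$ is the $1$-skeleton of a $3$-cube. The original cone is $\Lambda^k$, where $\Lambda\subset\Theta$ is the tripod of half-edges at one vertex. All other copies of the cone map into $M-\Int W'$. The map $f$ is injective on fundamental groups, because it identifies $\pi_1\Theta^k$ with the commutator subgroup of the special subgroup of $C$ generated by a lift of $O$.

Let $\D_i\subset\D$ be the division closure of the group algebra of the $i$-th factor of $\pi_1\Theta^k$. The complement of the interior of $\Lambda$ in $\Theta$ is connected and has nontrivial fundamental group, so its $H_0$ with coefficients in $\D_i$ vanishes. Hence the arc in $\Lambda$ joining the two chosen endpoints can be completed, by a chain in this complement, to a cycle $z_i\in Z_1(\Theta;\D_i)$.

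The rings $\D_i$ commute with one another, so the product $z_1\times\dots\times z_k$ is a cycle with coefficients in $\D$. Its part in $\Lambda^k$ is the cone on $S$. The remaining part maps to a chain in $M-\Int W'$ with boundary $\pm S$.
\end{proof}

By \eqref{skew}, Proposition \ref{dual} and Poincar\'e--Lefschetz duality,
\[
	b_k^{(2)}(M;\Fp)\geq\dim H_k(W_k',\partial W_k';\D)=b_{n-k}^{(2)}(W_k';\Fp)>0 .
\]
The left side is an integer and equals $b_{n-k}^{(2)}(M;\Fp)$. This proves Theorem \ref{main}.

\section{Proof of Theorem \ref{vanishing}}

Choi \cite{choi} shows that $\D\otimes\D$ has no higher homology and then applies Steenrod's cup-$i$ products. We follow the same plan with $p$ tensor factors, which requires a different proof of the first step.

Passing to a finite cover, we may assume that $M$ is orientable and that $\gG=\pi_1M$ is a subgroup of a RAAG. Put $\D=\D_\gG$. Tensor products are over $\Fp$ and carry the diagonal left action.

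\begin{lemma}\label{flat}
$H_i(\gG;\D^{\otimes p})=0$ for $i>0$.
\end{lemma}
\begin{proof}
Killing one standard generator of a RAAG has free kernel. So $\gG$ has a finite normal series with free quotients. Let $N\vartriangleleft H$ be consecutive terms, and put $\Phi=H/N$. As an $H$-module, $\D^{\otimes p}$ is a direct sum of copies of $\D_H^{\otimes p}$. By induction along the series and the Hochschild--Serre spectral sequence, it is enough to show that
\[
	H_1(\Phi;B)=0,\qquad\text{where }B=H_0(N;\D_H^{\otimes p}).
\]

By Gr\"ater's theorem \cite{grater}, coset representatives of a normal subgroup are linearly independent over its division closure. Hence $\D_H$ is a Hughes-free division ring of fractions of the crossed product $\D_N*\Phi=\bigoplus_{f\in\Phi}\D_Nf$. By Hughes's uniqueness theorem \cite{hughes}, it embeds in the Malcev--Neumann series ring of this crossed product for any bi-order on $\Phi$. Fix a bi-order. Expand the second tensor factor using the opposite order, and all other factors using the given order. Taking coefficients gives a $\Phi$-equivariant map
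\[
	B\longrightarrow\prod_{(f_1,\dots,f_p)\in\Phi^p}H_0(N;\D_Nf_1\otimes\dots\otimes\D_Nf_p).
\]
This map is injective. Indeed, an element of $B$ involves only a finite-dimensional left $\D_N$-subspace of each factor, and the projection of such a subspace to a suitable finite set of coefficients is split injective.

The support of an element of $B$ lies in a set $S_+\times S_-\times\Phi^{p-2}$, where $S_+$ is well-ordered and $S_-$ is well-ordered for the opposite order. Each intersection $S_+f_1^{-1}\cap S_-f_2^{-1}$ is finite, so the support meets each diagonal $\Phi$-orbit in a finite set. Thus $B$ embeds in a product of free $\Fp\Phi$-modules, one for each orbit.

Finally, $H_1(\Phi;B)$ is the kernel of the map $\bigoplus_xB\to B$, $(b_x)\mapsto\sum(x-1)b_x$, where $x$ runs over a basis of $\Phi$. This kernel is zero for free modules, and hence for submodules of products of free modules.
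\end{proof}

\begin{lemma}\label{steenrod}
Let $X$ be a finite connected simplicial complex and $B$ an $\Fp[\pi_1X]$-module. If $H^j(X;B^{\otimes p})=0$ for $j<n$, then $H^k(X;B)=0$ for $k<n/p$.
\end{lemma}
\begin{proof}
Let $k$ be the least degree with $H^k(X;B)\neq0$, and let $x$ be a cocycle representing a nonzero class. Let $R_*$ be the standard periodic resolution of $\Fp$ over $\Fp[\Z/p]$, with generators $e_b$. Order the vertices of $X$, and let
\[
	\Delta\colon R_*\otimes C_*(\widetilde X)\to C_*(\widetilde X)^{\otimes p}
\]
be Steenrod's natural $\Z/p$-equivariant diagonal approximation. Then $u=x^{\otimes p}\circ\Delta$ is a cocycle of total degree $pk$ in the double complex
\[
	\operatorname{Hom}_{\Z/p}\bigl(R_b,C^a(X;B^{\otimes p})\bigr).
\]
The map $\Delta$ sends a simplex to products of its faces, so the components of $u$ with $a<k$ vanish. For a $k$-simplex $\gs$ we have $\Delta(e_{(p-1)k}\otimes\gs)=c\,\gs^{\otimes p}$ with a constant $c\neq0$. This is the computation behind the identity $P^0=1$ \cite[Chapter VII, \S6]{se}.

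Extend the double complex periodically to all $b\in\Z$, and filter it by $a$. Choosing a basis of $B$ shows that $v\mapsto v^{\otimes p}$ induces an isomorphism from $B$ to the Tate cohomology $\widehat H^b(\Z/p;B^{\otimes p})$ for every $b$. This isomorphism is $\pi_1X$-equivariant. So the spectral sequence has $E_2^{a,b}=H^a(X;B)$, and the leading term of $u$ is $c[x]\in E_2^{k,(p-1)k}$. No differential can hit this term, by the minimality of $k$. Hence $u$ is not a coboundary in the extended complex, and so not in the original one either.

By hypothesis, the original double complex has no cohomology in total degrees less than $n$. Therefore $pk\geq n$.
\end{proof}

By Poincar\'e duality and Lemma \ref{flat}, $H^j(M;\D^{\otimes p})=H_{n-j}(\gG;\D^{\otimes p})=0$ for $j<n$. Apply Lemma \ref{steenrod} to a finite complex homotopy equivalent to $M$. It gives $H^k(M;\D)=0$ for $k<n/p$. Theorem \ref{vanishing} follows from \eqref{skew} and Poincar\'e duality.

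\begin{remark}
The $p$-fold tensor power is responsible for the threshold in both theorems. In Lemma \ref{weights}, a self-map of degree $r$ distinguishes the first layer of the Goodwillie tower from the layers $2,\dots,p-1$. It cannot distinguish it from the $p$-th, because $r^p\equiv r\pmod p$. In Lemma \ref{steenrod}, the same congruence makes $v\mapsto v^{\otimes p}$ linear in Tate cohomology, and this produces the obstruction.
\end{remark}

\begin{thebibliography}{99}

\bibitem{agm} I. Agol, D. Groves and J. F. Manning, \emph{An alternate proof of Wise's malnormal special quotient theorem}, Forum Math. Pi 4 (2016).

\bibitem{akin} E. Akin, \emph{Manifold phenomena in the theory of polyhedra}, Trans. Amer. Math. Soc. 143 (1969).

\bibitem{am} G. Arone and M. Mahowald, \emph{The Goodwillie tower of the identity functor and the unstable periodic homotopy of spheres}, Invent. Math. 135 (1999).

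\bibitem{abjlms} G. Arzhantseva, M. R. Bridson, T. Januszkiewicz, I. J. Leary, A. Minasyan and J. \'Swi\k{a}tkowski, \emph{Infinite groups with fixed point properties}, Geom. Topol. 13 (2009).

\bibitem{av} G. Avramidi, \emph{Rational manifold models for duality groups}, Geom. Funct. Anal. 28 (2018).

\bibitem{ados} G. Avramidi, M. W. Davis, B. Okun and K. Schreve, \emph{The action dimension of right-angled Artin groups}, Bull. Lond. Math. Soc. 48 (2016).

\bibitem{aos} G. Avramidi, B. Okun and K. Schreve, \emph{Mod $p$ and torsion homology growth in nonpositive curvature}, Invent. Math. 226 (2021).

\bibitem{aos2} G. Avramidi, B. Okun and K. Schreve, \emph{Homology growth, hyperbolization, and fibering}, Geom. Funct. Anal. 34 (2024).

\bibitem{ay} A. Ayzenberg, \emph{Substitutions of polytopes and of simplicial complexes, and multigraded Betti numbers}, Trans. Moscow Math. Soc. (2013).

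\bibitem{bm} M. Bestvina and G. Mess, \emph{The boundary of negatively curved groups}, J. Amer. Math. Soc. 4 (1991).

\bibitem{bh} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{brown} K. S. Brown, \emph{Cohomology of groups}, Springer, 1982.

\bibitem{chen} J. G. Chen, \emph{The $\mathbb F_p$-Singer conjecture for hyperbolic manifolds}, arXiv:2612.35185.

\bibitem{choi} S. Choi, \emph{Singer vanishing and Gal's conjecture}, arXiv:2612.19833.

\bibitem{davis} M. W. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

\bibitem{dr} A. N. Dranishnikov, \emph{On the virtual cohomological dimensions of Coxeter groups}, Proc. Amer. Math. Soc. 125 (1997).

\bibitem{goodwillie} T. G. Goodwillie, \emph{Calculus III: Taylor series}, Geom. Topol. 7 (2003).

\bibitem{grater} J. Gr\"ater, \emph{Free division rings of fractions of crossed products of groups with Conradian left-orders}, Forum Math. 32 (2020).

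\bibitem{hw} F. Haglund and D. T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008).

\bibitem{hughes} I. Hughes, \emph{Division rings of fractions for group rings}, Comm. Pure Appl. Math. 23 (1970).

\bibitem{js} T. Januszkiewicz and J. \'Swi\k{a}tkowski, \emph{Simplicial nonpositive curvature}, Publ. Math. Inst. Hautes \'Etudes Sci. 104 (2006).

\bibitem{klein} J. R. Klein, \emph{Embedding, compression and fiberwise homotopy theory}, Algebr. Geom. Topol. 2 (2002).

\bibitem{luck} W. L\"uck, \emph{Approximating $L^2$-invariants by their finite-dimensional analogues}, Geom. Funct. Anal. 4 (1994).

\bibitem{ml} C. McDiarmid and X. Luo, \emph{Upper bounds for harmonious colorings}, J. Graph Theory 15 (1991).

\bibitem{newman} A. Newman, \emph{Small simplicial complexes with prescribed torsion in homology}, Discrete Comput. Geom. 62 (2019).

\bibitem{osin} D. Osin, \emph{Peripheral fillings of relatively hyperbolic groups}, Invent. Math. 167 (2007).

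\bibitem{se} N. E. Steenrod and D. B. A. Epstein, \emph{Cohomology operations}, Princeton University Press, 1962.

\bibitem{wall} C. T. C. Wall, \emph{Surgery on compact manifolds}, second edition, American Mathematical Society, 1999.

\bibitem{wise} D. T. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Princeton University Press, 2021.

\end{thebibliography}

\end{document}
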